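# Irregular conformal blocks and rational curves on associated varieties of vertex operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the projectivized associated variety of every self-dual, strongly finitely generated vertex operator algebra of CFT-type is rationally chain connected. More precisely, any two nonzero points of the associated variety are joined by a possibly broken conic. The conic is obtained as a semiclassical limit of a conformal block on the projective line with two irregular singularities. It follows that the associated variety is irreducible if it is normal away from its vertex, and that the Arakawa–Moreau equidimensionality conjecture holds for these algebras in dimension at most two. No assumption is made on Zhu's algebra or on the symplectic leaves.

## 1. Introduction

This paper concerns the following question: which cones can occur as the associated variety of a simple vertex operator algebra (VOA)? We obtain a general restriction by means of conformal blocks. Our starting point is the theory of restricted conformal blocks of Gao, Liu and Zhu [GLZ], with modules over Zhu's algebra replaced by characters of the $C_2$-algebra.

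### 1.1. History of associated varieties

Zhu [Z] attached two algebras to a VOA $V$: the associative algebra $A(V)$ and the Poisson algebra $R_V=V/C_2(V)$. Finiteness theorems for conformal blocks, including the twisted one in [GLZ], usually assume that $R_V$ is finite-dimensional. Arakawa [A1] introduced the *associated variety* $X_V=\operatorname{Specm}R_V$, which measures the failure of this assumption.

The case $X_V=\{0\}$ has seen much recent progress. Following work of Liu [Liu], Dong, Gao, Ren and Zhu [DGRZ] proved that a simple, strongly finitely generated VOA of CFT-type has $X_V=\{0\}$ exactly when $\dim A(V)<\infty$. Both papers study the correlation functions defined by a single point of $X_V$.

Our knowledge of positive-dimensional $X_V$ comes largely from examples. Simple affine VOAs give nilpotent orbit closures at admissible levels [A2] and closures of sheets at certain other levels [AM1]. Arakawa and Moreau [AM2] conjectured that $X_V$ is equidimensional for every simple, strongly finitely generated, positively graded $V$, and irreducible if it has finitely many symplectic leaves.

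The difficulty is that simplicity imposes no evident condition on $R_V$. The ideal of a component of $X_V$ is a Poisson ideal, but it need not come from an ideal of $V$.

### 1.2. Main results

Let $V$ be of CFT-type, with half-integral weights allowed. Homogeneous strong generators $a^1,\dots,a^m$ of weights $h_1,\dots,h_m$ embed $X_V$ in $\mathbb C^m$ as a weighted cone. We write $\mathbb PX_V$ for its projectivization.

A **conic** from $y$ to $x$ is a polynomial map $\gamma\colon\mathbb C\to X_V$ with coordinates
$$\gamma_i(z)=y_i+\dots+x_iz^{2h_i}.$$
A **broken conic** is a chain of such maps, with nonzero nodes and the same total degree (Definition 2.3). It may consist of a single conic.

**Theorem 1.** *Let $V$ be a self-dual, strongly finitely generated VOA of CFT-type, with quasi-primary strong generators $a^i$. Any two nonzero points of $X_V$ are joined by a broken conic. In particular, $\mathbb PX_V$ is rationally chain connected whenever it is nonempty.*

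Such generators always exist. For integral weights, self-duality means that $V$ is simple and $L(1)V_1=0$ [Li1]. Thus $\mathbb PX_V$ shares a basic property of Fano varieties [C, KMM]. We are not aware of an earlier result of this kind for general $V$.

**Corollary 2.** *Let $V$ be as in Theorem 1, with $X_V\neq\{0\}$.*

1. *The variety $X_V\setminus\{0\}$ is connected. If it is normal, then $X_V$ is irreducible.*
2. *If $X_V$ has a component of dimension one, then $X_V$ is irreducible. If $\dim X_V\le2$, then $X_V$ is equidimensional.*
3. *Every positive-dimensional component of $\mathbb PX_V$ is uniruled.*
4. *If $X_V\setminus\{0\}$ is smooth, then $\mathbb PX_V$ is rationally connected.*

We do not prove the full conjecture of [AM2]. A broken conic could pass from one component to another at a node, and our method does not exclude this.

$$\ast\ \ast\ \ast$$

The proof uses a conformal block with irregular singularities at $0$ and $\infty$, whose leading coefficients are $q\cdot x$ and $y$. Self-duality produces such a block as a power series in $q$ (Proposition 3.2). Curves in $X_V$ appear in the opposite limit $q\to\infty$, where we have no convergence statement. The following theorem makes this passage algebraically.

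**Theorem 3.** *Let $V$ be any strongly finitely generated VOA of CFT-type, and let $x,y\in X_V\setminus\{0\}$. If there is an irregular conformal block with singular data $(y,x)$, then there is a broken conic from $y$ to $x$.*

Several ingredients have precedents. For the Virasoro algebra, our blocks are the irregular blocks of Gaiotto [G]. Reordering modes by means of $C_2$-relations goes back to Gaberdiel and Neitzke [GN]. Induction on the area of a path is used by Burban and Schiffmann [BuS] for the elliptic Hall algebra. The choice of a reduction rule from the gradient of a quadratic function is modelled on an argument of Bieri and Strebel [BiS].

### 1.3. Outline of this paper

In §2, we fix conventions and define broken conics. In §3, we construct irregular conformal blocks and record their Ward identities. In §4, we estimate the effect of reordering modes. In §5, we prove Theorem 3. In §6, we deduce Theorem 1 and Corollary 2 and give examples.

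## 2. Preliminaries

In this section, we collect the facts about VOAs and cones that are used later. The ground field is $\mathbb C$.

### 2.1. Vertex operator algebras

We write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$ and denote the Virasoro modes by $L(n)$. All VOAs are purely even and of **CFT-type**:
$$V=\bigoplus_{n\in\frac12\mathbb N}V_n,\qquad \dim V_n<\infty,\qquad V_0=\mathbb C\mathbf 1 .$$

We call $V$ **self-dual** if it is isomorphic to its contragredient module [FHL]. In that case $V$ carries a nondegenerate bilinear pairing for which distinct weight spaces are orthogonal, $(\mathbf 1,\mathbf 1)=1$, and
$$(a_{(n)}u,v)=\mathrm e^{\pi\mathrm ih}\,(u,a_{(2h-2-n)}v) \tag{2.1}$$
for every quasi-primary $a\in V_h$.

For a self-dual $V$, applying (2.1) to the conformal vector gives $L(1)V_1=0$. So $\bigoplus_{n>0}V_n$ is an $\mathfrak{sl}_2$-module with positive $L(0)$-eigenvalues. It is therefore spanned by the vectors $L(-1)^ka$ with $a$ quasi-primary.

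### 2.2. The associated variety

Let $C_2(V)$ be the span of all $a_{(-2)}b$. The product on $R_V=V/C_2(V)$ is induced by $a_{(-1)}b$. From now on $V$ is strongly finitely generated, which means that $R_V$ is a finitely generated algebra.

Fix homogeneous vectors $a^1,\dots,a^m$ of weights $h_i>0$ whose classes generate $R_V$. Since $L(-1)V\subset C_2(V)$, we can and do take them quasi-primary when $V$ is self-dual.

Li [Li2] proved that the associated graded of his decreasing filtration, whose first step is $C_2(V)$, is generated by $R_V$ as a differential algebra. The filtration is finite on each $V_n$. Hence $V$ is spanned by the monomials
$$a^{i_1}_{(-1-k_1)}\cdots a^{i_s}_{(-1-k_s)}\mathbf 1,\qquad k_1,\dots,k_s\ge0, \tag{2.2}$$
and $C_2(V)$ is spanned by those with $k_1+\dots+k_s\ge1$.

Let $\mathfrak a$ be the kernel of $\mathbb C[T_1,\dots,T_m]\to R_V$, where $T_i$ has weight $h_i$. Then $X_V\subset\mathbb C^m$ is the zero set of $\mathfrak a$. It is stable under the action $t\cdot x=(t^{2h_i}x_i)_i$ of $\mathbb C^\times$, and
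$$\mathbb PX_V=(X_V\setminus\{0\})/\mathbb C^\times$$
is a projective variety. We also regard $y\in X_V$ as a functional on $V$. It satisfies $y(a^i_{(-1)}v)=y_i\,y(v)$, and $y(a_{(n)}v)=0$ for all $a,v\in V$ and $n\le-2$.

### 2.3. Broken conics

**2.3. Definition.** Let $x,y\in X_V\setminus\{0\}$. A **broken conic** from $y$ to $x$ consists of rational numbers $0=s_0<s_1<\dots<s_{r+1}=2$, with $r\ge0$, and complex numbers $\alpha_{i,j}$, with $j\in\mathbb Z$ and $0\le j\le2h_i$, subject to two conditions.

1. For $0\le\nu\le r$, the map
$$\gamma_\nu(z)=\Big(\sum_{s_\nu h_i\le j\le s_{\nu+1}h_i}\alpha_{i,j}z^j\Big)_i$$
takes values in $X_V$.
2. The points $p_\nu=(\alpha_{i,s_\nu h_i})_i$ are nonzero, with $p_0=y$ and $p_{r+1}=x$. Here $\alpha_{i,j}=0$ for $j\notin\mathbb Z$.

## 3. Irregular conformal blocks

In this section, we define irregular conformal blocks and construct them for self-dual VOAs. We then express their Ward identities in terms of words.

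### 3.1. Definition and existence

In a restricted conformal block of [GLZ], a field of weight $h$ has a pole of order at most $h$ at a marked point. We allow order $2h$ and prescribe the leading coefficient. Put $\mathbb K=\mathbb C(\!(q)\!)$.

**3.1. Definition.** An **irregular conformal block with singular data $(y,x)$** consists of a weak $V$-module $W$ over $\mathbb K$, a vector $\xi\in W$, and a $\mathbb K$-linear map $\varphi\colon W\to\mathbb K$, such that $\varphi(\xi)\ne0$ and
$$
\begin{aligned}
a^i_{(2h_i-1)}\xi&=q^{2h_i}x_i\,\xi, & a^i_{(n)}\xi&=0\quad(n\ge2h_i),\\
\varphi\circ a^i_{(-1)}&=y_i\,\varphi, & \varphi\circ a^i_{(n)}&=0\quad(n\le-2).
\end{aligned}
$$

**3.2. Proposition.** *If $V$ is self-dual, such a block exists for all $x,y\in X_V$.*

*Proof.* The point $x^*=(\mathrm e^{-\pi\mathrm ih_i}x_i)_i$ belongs to $X_V$. Define $\xi_n\in V_n$ by $(\xi_n,v)=x^*(v)$ for $v\in V_n$, and put
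$$\xi=\sum_nq^{2n}\xi_n\in V(\!(q)\!).$$
Let $a\in V_h$ be quasi-primary. Since $x^*$ vanishes on $C_2(V)$, (2.1) gives $a_{(n)}\xi=0$ for $n\ge2h$. It also gives $a^i_{(2h_i-1)}\xi_n=x_i\xi_{n-h_i}$.

Let $W\subset V(\!(q)\!)$ consist of the $\zeta$ such that, for each $a\in V$, we have $a_{(n)}\zeta=0$ for $n\gg0$. The commutator formula shows that $W$ is stable under all modes. The Jacobi identity holds coefficientwise in $q$, so $W$ is a weak module. It contains $\xi$, because $V$ is spanned by derivatives of quasi-primary vectors.

Take $\varphi=y$, applied coefficientwise. Then $\varphi(\xi)=1+O(q)\neq0$. ∎

### 3.2. Words

A **letter** is a pair $\ell=(i,j)$ with $1\le i\le m$ and $j\in\mathbb Z$. Put
$$\hat\ell=a^i_{(j-1)},\qquad \operatorname{wt}\ell=h_i,\qquad \ell^+=j,\qquad \ell^-=2h_i-j,\qquad \sigma(\ell)=j/h_i .$$
We call $\sigma(\ell)$ the **slope** of $\ell$. Both $\ell^+$ and $\ell^-$ are integers, and they are both nonnegative exactly when $\sigma(\ell)\in[0,2]$.

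For a word $w=\ell_1\cdots\ell_s$, put $\hat w=\hat\ell_1\cdots\hat\ell_s$, and define $\operatorname{wt}w$ and $w^\pm$ additively. The pair $(w^+,w^-)$ is the **type** of $w$. Note that $w^++w^-=2\operatorname{wt}w$.

Fix a total order on the letters that refines the order by slope. A word is **sorted** if its letters are nondecreasing from left to right. We write $w^\circ$ for the sorted rearrangement of $w$. A sorted word is **standard** if all its slopes lie in $[0,2]$.

Introduce commuting variables $\alpha_\ell=\alpha_{i,j}$, and write $\alpha^w$ for the monomial of a word $w$. For a polynomial $f$ and a sorted word $v$, let $c_f(v)$ be the coefficient of $\alpha^v$ in
$$f\Big(\sum_j\alpha_{1,j},\ \dots,\ \sum_j\alpha_{m,j}\Big).$$

For a vector $\zeta$ in a weak module, let $\mathcal L(d,d')\zeta$ be the $\mathbb C$-span of all $\hat v\zeta$, where $v$ is sorted of type $(d-k,d'-k)$ for some integer $k\ge1$.

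**3.3. Lemma.** *Let $\zeta$ be a vector in a weak $V$-module.*

1. *For every word $w$, we have $\hat w\zeta-\widehat{w^\circ}\zeta\in\mathcal L(w^+,w^-)\zeta$.*
2. *Let $f\in\mathfrak a$ be homogeneous of weight $n$, and let $d\in\mathbb Z$. For every sufficiently large finite set $\Sigma$ of sorted words of type $(d,2n-d)$,*
$$\sum_{v\in\Sigma}c_f(v)\,\hat v\zeta\in\mathcal L(d,2n-d)\zeta .$$

*Proof.* Let $b\in V_n$ be a monomial (2.2), and put $k=k_1+\dots+k_s$. Its field is a normally ordered product of derivatives of the generating fields. Thus $b_{(d-1)}\zeta$ is a sum, over the tuples with $j_1+\dots+j_s=d-k$, of multiples of vectors $\hat w\zeta$, where $w$ is a rearrangement of $(i_1,j_1)\cdots(i_s,j_s)$. These words have type $(d-k,2n-d-k)$.

Only finitely many terms are nonzero, since the annihilation modes act first. If $k=0$, every coefficient is $1$.

(1) We have
$$[a^i_{(j-1)},a^{i'}_{(j'-1)}]=\sum_{k\ge1}\binom{j-1}{k-1}\big(a^i_{(k-1)}a^{i'}\big)_{(j+j'-k-1)},$$
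and $a^i_{(k-1)}a^{i'}$ has weight $h_i+h_{i'}-k$. By the preceding description, exchanging two adjacent letters changes $\hat w\zeta$ by a combination of vectors $\hat w'\zeta$, with $w'$ of type $(w^+-k,w^--k)$ and $k\ge1$. These words have smaller weight, so the claim follows by induction on $\operatorname{wt}w$.

(2) Choose an ordering of each monomial of $f$, and form $b=f(a^1_{(-1)},\dots,a^m_{(-1)})\mathbf 1$. Suppose $\Sigma$ contains the sorted forms of all words that contribute a nonzero term to $b_{(d-1)}\zeta$. By (1),
$$b_{(d-1)}\zeta\equiv\sum_{v\in\Sigma}c_f(v)\hat v\zeta \pmod{\mathcal L(d,2n-d)\zeta}.$$
On the other hand, $b\in C_2(V)$ is a combination of monomials (2.2) with $k\ge1$. Using (1) again, we get $b_{(d-1)}\zeta\in\mathcal L(d,2n-d)\zeta$. ∎

### 3.3. Ward identities

Fix an irregular conformal block $(W,\xi,\varphi)$ with singular data $(y,x)$. Put
$$\hbar=q^{-1},\qquad [w]=q^{-w^+}\varphi(\hat w\xi)\in\mathbb K .$$
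For the empty word we have $[\varnothing]\ne0$. From now on, a *combination* is a finite linear combination over $\mathbb C$.

**3.4. Lemma.** *Let $u$ and $w$ be words.*

1. *We have $[\ell w]=y_i[w]$ for $\ell=(i,0)$, and $[w\ell]=x_i[w]$ for $\ell=(i,2h_i)$.*
2. *If $w$ is sorted but not standard, then $[w]=0$. If $u^+<0$ or $w^-<0$, then $[uw]=0$.*
3. *For every word $v$, the difference $[uvw]-[uv^\circ w]$ is a combination of terms $\hbar^k[uv'w]$, with $k\ge1$ and $v'$ sorted of type $(v^+-k,v^--k)$.*
4. *For $f,n,d$ as in Lemma 3.3 and all sufficiently large $\Sigma$, the sum $\sum_{v\in\Sigma}c_f(v)[uvw]$ is a combination of terms $\hbar^k[uv'w]$, with $k\ge1$ and $v'$ sorted of type $(d-k,2n-d-k)$.*

*Proof.* Part (1) follows from Definition 3.1. Parts (3) and (4) are Lemma 3.3 with $\zeta=\hat w\xi$.

A sorted word that is not standard begins with a letter of negative slope or ends with a letter of slope greater than $2$. In the first case its image is killed by $\varphi$, and in the second it kills $\xi$. This gives the first assertion of (2).

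If $w^-<0$, Lemma 3.3(1) expresses $\hat w\xi$ through sorted words $v$ with $v^-<0$. Each ends with a letter of slope greater than $2$, so $\hat w\xi=0$. In the same way, $u^+<0$ implies $\varphi\circ\hat u=0$. ∎

## 4. The area of a word

In this section, we introduce the quantity on which the proof of Theorem 3 runs. The weight is not suitable, since Lemma 3.4(1) will be used to insert letters as well as to remove them.

**4.1. Definition.** The **area** and the **height** of a word $w=\ell_1\cdots\ell_s$ are
$$Q(w)=\sum_{a<b}\ell_a^+\ell_b^-+\frac12\sum_a\ell_a^+\ell_a^-,\qquad \eta(w)=\sum_a\min(\ell_a^+,\ell_a^-).$$

Geometrically, $Q(w)$ is the area under the path from $(0,w^-)$ to $(w^+,0)$ with steps $(\ell_a^+,-\ell_a^-)$. For a standard word, $Q(w)\in\frac12\mathbb N$.

For two letters, define the integer
$$\langle\ell,\ell'\rangle=\ell^+\ell'^--\ell^-\ell'^+=2\operatorname{wt}(\ell)\operatorname{wt}(\ell')\big(\sigma(\ell)-\sigma(\ell')\big).$$
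The definition gives
$$Q(w)=\frac12w^+w^-+\frac12\sum_{a<b}\langle\ell_a,\ell_b\rangle, \tag{4.2}$$
$$Q(uvw)=Q(uw)+Q(v)+u^+v^-+v^+w^-. \tag{4.3}$$
By (4.2), replacing an adjacent pair $\ell\ell'$ by $\ell'\ell$ lowers the area by $\langle\ell,\ell'\rangle$. Hence sorting never increases the area. Also, $Q(v)\le\frac12v^+v^-$ for every sorted word $v$.

**4.4. Lemma (Straightening).** *For every word $w$, the difference $[w]-[w^\circ]$ is a combination of terms $\hbar^k[w']$, where $k\ge1$, $w'$ is standard, and*
$$Q(w')\le Q(w)-\tfrac12\max(\eta(w),0).$$

*Proof.* We use induction on $\operatorname{wt}w$. Sort $w$ by exchanging adjacent letters that are out of order. Every intermediate word has height $\eta(w)$ and area at most $Q(w)$.

Consider one exchange, in a word $u_1vu_2$ with $v=\ell\ell'$. Then $Q(v)\ge\frac12v^+v^-$. By Lemma 3.4(3), the error is a combination of terms $\hbar^k[u_1v'u_2]$, with $v'$ sorted of type $(v^+-k,v^--k)$. Necessarily $1\le k\le\operatorname{wt}v$. By Lemma 3.4(2), we may assume $u_1^+\ge0$ and $u_2^-\ge0$. Now (4.3) gives
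$$
\begin{aligned}
Q(u_1v'u_2)-Q(u_1vu_2)&\le\tfrac12(v^+-k)(v^--k)-\tfrac12v^+v^--k(u_1^++u_2^-)\\
&=-k\big(\operatorname{wt}v-\tfrac k2+u_1^++u_2^-\big)\\
&\le-\tfrac12\big(\operatorname{wt}v+u_1^++u_2^-\big).
\end{aligned}
$$
The last bracket is nonnegative. It is also at least $\eta(w)$, because $\min(\ell^+,\ell^-)$ is bounded above by each of $\ell^+$, $\ell^-$ and $\operatorname{wt}\ell$.

Finally, $u_1v'u_2$ has smaller weight than $w$. By induction and Lemma 3.4(2), $[u_1v'u_2]$ is a combination of terms $\hbar^{k'}[w']$, with $k'\ge0$, $w'$ standard, and $Q(w')\le Q(u_1v'u_2)$. ∎

## 5. From conformal blocks to broken conics

In this section, we prove Theorem 3. We keep the block fixed in §3.3, with $x$ and $y$ nonzero. If no broken conic exists, the Nullstellensatz supplies enough identities to reduce every word.

### 5.1. The reduction step

**5.1. Proposition.** *Suppose there is no broken conic from $y$ to $x$. Then there is $S_0>0$ with the following property. Let $\lambda\ge0$ be real, and let $u$ be a standard word with $\eta(u)+\lambda\ge S_0$. Then $[u]$ is a combination of terms $\hbar^k[w]$, where $k\ge0$, $w$ is standard, and*
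$$Q(w)-\lambda k\le Q(u)-1 .$$

*Proof.* Otherwise there is a sequence of pairs $(u,\lambda)$ for which the conclusion fails and $S=\eta(u)+\lambda\to\infty$. The symbols $O(1)$ and $o(S)$ refer to this sequence.

Call a sequence of elements of $\mathbb K$ **negligible** if, for some fixed $\varepsilon>0$, its terms are eventually combinations of terms $\hbar^k[w]$ with $k\ge0$, $w$ standard, and
$$Q(w)-\lambda k\le Q(u)-\varepsilon S .$$
It suffices to show that $[u]$ is negligible along a subsequence.

*Step 1: the limiting shape of $u$.* Only finitely many letters have slope in $(0,2)$, and each contributes at least $1$ to the height. Passing to a subsequence, we may assume that each such letter $\ell$ occurs $\delta_\ell S+o(S)$ times in $u$, for a constant $\delta_\ell\ge0$.

Let $s_1<\dots<s_r$ be the slopes of the letters with $\delta_\ell>0$; possibly $r=0$. Put $s_0=0$ and $s_{r+1}=2$. For $1\le\nu\le r$, choose a letter $\beta_\nu$ of slope $s_\nu$ with $\delta_{\beta_\nu}>0$.

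Let $P$ be the polynomial ring in the finitely many $\alpha_\ell$ with $\sigma(\ell)\in[0,2]$. Give $\alpha_\ell$ the real degree
$$\theta(\ell)=\sum_{0<\sigma(\ell')<2}\delta_{\ell'}\min(\ell'^+\ell^-,\ \ell^+\ell'^-),$$
and extend $\theta$ additively to words and monomials. Letters of slope $0$ or $2$ have degree zero. If $\sigma(\ell)\in[s_\nu,s_{\nu+1}]$, then
$$\theta(\ell)=A_\nu\ell^-+B_\nu\ell^+, \tag{5.2}$$
where
$$A_\nu=\sum_{0<\sigma(\ell')\le s_\nu}\delta_{\ell'}\ell'^+,\qquad B_\nu=\sum_{s_\nu<\sigma(\ell')<2}\delta_{\ell'}\ell'^- .$$

*Step 2: a classical identity.* For $0\le\nu\le r$, a homogeneous $f\in\mathfrak a$ of weight $n$, and $d\in\mathbb Z$, put
$$F_{\nu,f,d}=\sum_vc_f(v)\,\alpha^v\in P .$$
The sum is over the sorted words of type $(d,2n-d)$ whose slopes all lie in $[s_\nu,s_{\nu+1}]$. This polynomial is the coefficient of $z^d$ in $f(\gamma_\nu(z))$. By (5.2), it is homogeneous of degree $A_\nu(2n-d)+B_\nu d$.

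Let $J_0\subset P$ be the ideal generated by all $\alpha_{i,0}-y_i$ and $\alpha_{i,2h_i}-x_i$. Let $J$ be generated by $J_0$ and all the $F_{\nu,f,d}$. Both ideals are $\theta$-homogeneous. Put $\beta=\prod_{\nu=1}^r\alpha_{\beta_\nu}$.

A zero of $J$ with $\beta\ne0$ would be a broken conic from $y$ to $x$. By the Nullstellensatz, $\beta^D\in J$ for some $D\ge1$. Taking homogeneous components, we obtain a fixed finite identity
$$\beta^D\equiv\sum c\,\alpha^gF_{\nu,f,d}\pmod{J_0}, \tag{5.3}$$
in which the $c$ are scalars, the $g$ are standard words, and every term satisfies
$$\theta(g)+A_\nu(2n-d)+B_\nu d=D\,\theta(\beta). \tag{5.4}$$

For large $S$, the word $u$ contains at least $D$ copies of each $\beta_\nu$. Write $\alpha^u=\alpha^{u_0}\beta^D$ with $u_0$ standard. Define a linear map
$$\Phi\colon P\to\mathbb K,\qquad \Phi(\alpha^g)=[(u_0g)^\circ].$$
By Lemma 3.4(1), $\Phi$ vanishes on $J_0$. Also $[u]=\Phi(\beta^D)$. So it remains to prove that $\Phi(\alpha^gF_{\nu,f,d})$ is negligible for each term of (5.3). Fix such a term.

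*Step 3: the corresponding Ward identity.* Write $(u_0g)^\circ=u_1u_2$, where $u_1$ consists of the letters of slope at most $s_\nu$. Then
$$u_1^+=A_\nu S+o(S),\qquad u_2^-=B_\nu S+o(S),\qquad \eta(u_1u_2)=\eta(u)+O(1).$$
In a standard word, a pair of letters $\ell,\ell'$ contributes $\min(\ell'^+\ell^-,\ell^+\ell'^-)$ to the area. This is zero if either letter has slope $0$ or $2$. Consequently,
$$Q(u_1u_2)=Q(u_0)+S\theta(g)+o(S),\qquad Q(u)=Q(u_0)+SD\theta(\beta)+o(S).$$
Let $v$ be a word of type $(d-k,2n-d-k)$ with $k\ge0$. By (4.3) and (5.4),
$$Q(u_1vu_2)=Q(u)+Q(v)-k(u_1^++u_2^-)+o(S), \tag{5.5}$$
and the error term does not depend on $v$.

Apply Lemma 3.4(4) between $u_1$ and $u_2$. Choose $\Sigma$ large enough to contain all standard words of type $(d,2n-d)$ as well. The set $\Sigma$ may vary along the sequence, so the estimates below are made uniform in $v\in\Sigma$. The lemma says that
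$$E=\sum_{v\in\Sigma}c_f(v)\,[u_1vu_2]$$
is a combination of terms $\hbar^k[u_1v'u_2]$, with $1\le k\le n$ and $v'$ sorted of type $(d-k,2n-d-k)$.

For these terms, $Q(v')\le\frac12v'^+v'^-=O(1)$ and $u_1^++u_2^-\ge\eta(u_1u_2)\ge0$. By (5.5),
$$Q(u_1v'u_2)-\lambda k\le Q(u)-\eta(u)-\lambda+o(S)=Q(u)-S+o(S).$$
Straightening does not increase areas or decrease the power of $\hbar$. Hence $E$ is negligible.

*Step 4: sorting the terms of $E$.* For $v\in\Sigma$, let $b\ge0$ be least such that $\ell^+\ge-b$ and $\ell^-\ge-b$ for every letter $\ell$ of $v$. Since $v$ has at most $2n$ letters,
$$\eta(u_1vu_2)\ge\eta(u)-2nb+O(1).$$
Since $v$ is sorted, (4.2) gives, for every letter $\ell$ of $v$,
$$Q(v)\le\tfrac12v^+v^--\tfrac12\Big|\sum_{\ell'\text{ in }v}\langle\ell,\ell'\rangle\Big|=\tfrac12v^+v^--\big|n\ell^+-d\operatorname{wt}\ell\big| .$$
Some letter has $|\ell^+|\ge b$, so $Q(v)\le-nb+O(1)$. The terms in $b$ now cancel, and (5.5) yields
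$$Q(u_1vu_2)-\tfrac12\eta(u_1vu_2)\le Q(u)-\tfrac12\eta(u)+o(S),$$
uniformly in $v$.

By Lemma 4.4, the difference $[u_1vu_2]-[(u_1vu_2)^\circ]$ is therefore a combination of terms $\hbar^k[w]$, with $k\ge1$, $w$ standard, and
$$Q(w)-\lambda k\le Q(u)-\tfrac12S+o(S).$$
It follows that
$$E^\circ=\sum_{v\in\Sigma}c_f(v)\,[(u_1vu_2)^\circ]$$
is negligible.

*Step 5: discarding the other slopes.* If $v$ is not standard, its term in $E^\circ$ vanishes by Lemma 3.4(2).

Suppose $v$ is standard and has a letter $\ell$ of slope less than $s_\nu$. Then $\nu\ge1$. Sorting $u_1vu_2$ moves $\ell$ past the $\delta_{\beta_\nu}S+o(S)$ copies of $\beta_\nu$ in $u_1$. Each such exchange lowers the area by a positive integer, and no exchange raises it. By (5.5),
$$Q\big((u_1vu_2)^\circ\big)\le Q(u)-\delta_{\beta_\nu}S+o(S),$$
so this term is negligible. If a standard $v$ has a letter of slope greater than $s_{\nu+1}$, then $\nu<r$, and the same argument applies to the copies of $\beta_{\nu+1}$ in $u_2$.

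The remaining terms of $E^\circ$ add up to $\Phi(\alpha^gF_{\nu,f,d})$. This sum is therefore negligible, as required. ∎

### 5.2. Proof of Theorem 3

Suppose there is no broken conic from $y$ to $x$. Let $\mathcal F\subset\mathbb K$ be the $\mathbb C[\hbar]$-module spanned by the $[u]$ with $u$ standard.

First apply Proposition 5.1 with $\lambda=0$. By induction on $Q(u)\in\frac12\mathbb N$, the module $\mathcal F$ is spanned by the $[u]$ with $\eta(u)<S_0$. Letters of slope $0$ or $2$ can be removed by Lemma 3.4(1), and only finitely many words remain. Thus $\mathcal F$ is finitely generated. It is torsion-free because it lies in the field $\mathbb K$. So it is free, and
$$\bigcap_N\hbar^N\mathcal F=0 .$$

Next apply Proposition 5.1 with $\lambda=S_0$. It now covers every standard word. Applying it $N$ times expresses $[\varnothing]$ as a combination of terms $\hbar^k[w]$, with $w$ standard and $Q(w)-S_0k\le-N$. Since $Q(w)\ge0$, we have $k\ge N/S_0$.

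As $N$ is arbitrary, $[\varnothing]=0$. This contradicts $\varphi(\xi)\neq0$. ∎

## 6. The geometry of associated varieties

In this section, we deduce the geometric statements and illustrate them.

### 6.1. Rational curves

*Proof of Theorem 1.* Proposition 3.2 and Theorem 3 give a broken conic from $y$ to $x$. Each $\gamma_\nu$ is nonzero, so it defines a morphism $\bar\gamma_\nu\colon\mathbb P^1\to\mathbb PX_V$. For real $z>0$, we have
$$\lim_{z\to0}z^{-s_\nu/2}\cdot\gamma_\nu(z)=p_\nu,\qquad \lim_{z\to\infty}z^{-s_{\nu+1}/2}\cdot\gamma_\nu(z)=p_{\nu+1}.$$
Both limits are nonzero. Hence $\bar\gamma_\nu$ sends $0$ and $\infty$ to the classes of $p_\nu$ and $p_{\nu+1}$. The nonconstant $\bar\gamma_\nu$ form a chain of rational curves joining the classes of $y$ and $x$. ∎

*Proof of Corollary 2.* (1) The variety $\mathbb PX_V$ is connected, and so is $\mathbb C^\times$. Hence $X_V\setminus\{0\}$ is connected. A connected normal variety is irreducible.

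(2) A one-dimensional component of $X_V$ gives an isolated point of $\mathbb PX_V$, which must then be all of $\mathbb PX_V$. There are no zero-dimensional components, since $X_V$ is a nonzero cone. Both assertions follow.

(3) Let $Y$ be a positive-dimensional component of $\mathbb PX_V$, and let $\bar y\in Y$ lie on no other component. Join $\bar y$ to a different point. The first nonconstant curve of the chain passes through $\bar y$, so it lies in $Y$. Thus a rational curve in $Y$ passes through its general point. Over $\mathbb C$, this implies that $Y$ is uniruled.

(4) The variety $\mathbb PX_V$ is irreducible by (1), and it has only quotient singularities. A projective variety with Kawamata log terminal singularities is rationally connected if it is rationally chain connected [HM]. ∎

### 6.2. Examples

**6.1. Example (Affine VOAs).** Let $\mathfrak g$ be a simple Lie algebra, and let $V=L_k(\mathfrak g)$ at any noncritical level. All $h_i$ equal $1$, so a conic can break only at slope $1$. Thus, for nonzero $x,y\in X_V\subset\mathfrak g^*$, there is $\mu\in\mathfrak g^*$ for which one of the following holds:

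- $y+z\mu+z^2x\in X_V$ for all $z\in\mathbb C$;
- $\mu\ne0$, and $X_V$ contains both $\mathbb Cy+\mathbb C\mu$ and $\mathbb C\mu+\mathbb Cx$.

This requires no knowledge of the singular vectors at level $k$.

**6.2. Example (Cones that do not occur).** Let $f$ define a smooth hypersurface of degree $d$ in $\mathbb P^{m-1}$, with $d\ge m\ge3$. This hypersurface has a nonzero canonical form, so it is not uniruled. Hence the cone $\{f=0\}$, with all coordinates of one common weight, is not the associated variety of any VOA as in Theorem 1. This excludes the cone over a smooth plane cubic, although that cone has a homogeneous Poisson structure with only two symplectic leaves.

**6.3. Example (The duality hypothesis cannot be omitted).** Let $U$ be the universal Virasoro VOA of central charge $0$. Its positive-weight part $U_+$ is an ideal. The VOA $V=(U\otimes U)/(U_+\otimes U_+)$ is strongly finitely generated and of CFT-type, and
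$$R_V=\mathbb C[T_1,T_2]/(T_1T_2).$$
Here $\mathbb PX_V$ consists of two points. By Theorem 3, no irregular conformal block connects them.
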